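\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{Bright and Dark Breathers of Arbitrary Amplitude in Granular Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Granular chains support time-periodic structures that are localized on a static background (bright breathers) or on a standing wave (dark breathers). Their rigorous theory has mostly been confined to small amplitudes. In this article, we treat all amplitudes, including those at which particles separate, and all contact exponents $p>1$. We prove that a chain, homogeneous or not, has a nonstatic periodic motion with a given mean force and frequency if and only if that frequency is below the top of the linear spectrum at that force. Hence a precompressed monomer chain has no bright breathers at or above its cutoff frequency, and impurity breathers fill the interval from the cutoff up to the highest linear defect frequency. We then prove that every out-of-phase standing wave of a monomer chain carries a site-centered and a bond-centered dark breather. At a fixed mean force, this yields dark breathers at every frequency below the cutoff. Their tails are exponential with precompression, doubly exponential without it, and absent when the chain has gaps.
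\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A granular chain is a row of elastic particles that push on each other only while they touch \cite{Nester}. A static load makes its small vibrations nearly linear, whereas its large vibrations involve repeated separations and collisions. Chong, Porter, Kevrekidis, and Daraio \cite{review} have reviewed the coherent structures that arise across this range. Our subject is one of them, the discrete breather.

The analysis of breathers in \cite[Sec.~7]{review} rests on a nonlinear Schr\"odinger (NLS) approximation at the cutoff frequency. Its nonlinear coefficient is $B=3K_2K_4-4K_3^2$, where $K_2,K_3,K_4$ are the Taylor coefficients of the force, and $B<0$ for a granular chain. This suggests that a homogeneous (``monomer'') chain has dark breathers but no bright ones. Using a center-manifold reduction, James \cite{James01,James03} proved for Fermi--Pasta--Ulam (FPU) chains with $B<0$ that there are no \emph{small} bright breathers \emph{slightly above} the cutoff and that there are \emph{small} dark breathers \emph{slightly below} it. The sign of $B$ does not determine what happens at large amplitude, as there are quartic FPU chains with $B<0$ that have large bright breathers above the cutoff \cite{AKK,SanchezRey}. Without precompression, a mean-force argument of James, Kevrekidis, and Cuevas \cite{JKC} excludes bright breathers, but it does not apply to a loaded chain or to a nonzero background.

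Large dark breathers in granular chains have been computed \cite{dark}, and their damped, driven counterparts have been observed \cite{dark2}. Impurity breathers have been continued numerically from a linear defect mode to the cutoff \cite{Theocharis}. Proofs that need no small parameter are available in related settings, such as dark solitons of discrete NLS equations \cite{Herrmann} and individual bright breathers of polynomial FPU chains \cite{ArioliKoch}. To our knowledge, there is no such proof for dark breathers in a granular chain.

We remove the restrictions on amplitude and on closeness to the cutoff from both of James's results in the granular case. Theorem~\ref{th:threshold} gives the exact range of frequencies of periodic motion in an arbitrary chain, and Theorem~\ref{th:impurity} applies it to impurities. Theorems~\ref{th:dark} and~\ref{th:freq} give dark breathers for every background amplitude and every frequency below the cutoff, with upper and lower bounds on their tails. We do not decide whether exceptional bright breathers can be embedded inside the linear spectrum.

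The article is organized as follows. We introduce the model in Sec.~\ref{sec:model} and its linear regime in Sec.~\ref{sec:linear}. We study bright breathers in Sec.~\ref{sec:bright} and dark breathers in Sec.~\ref{sec:dark}, and we list open questions in Sec.~\ref{sec:end}.

\section{Model Equations}\label{sec:model}

The displacements $u_n$, with $n\in\mathbb Z$, satisfy
\begin{equation}\label{eq:model}
m_n\ddot u_n=F_n-F_{n+1}\,,\qquad F_n=A_n[x_n]_+^p\,,\qquad x_n=\delta_{0,n}+u_{n-1}-u_n\,,
\end{equation}
where $x_n$ is the overlap at the $n$th contact and $[x]_+=\max\{x,0\}$. We allow any $p>1$ (spheres have $p=3/2$) and write $q=1/p$. The masses $m_n$ and the material parameters $A_n$ lie between two positive constants. The numbers $\delta_{0,n}$ are arbitrary, and a static load $F_0$ corresponds to $A_n\delta_{0,n}^p=F_0$. In a monomer chain, $m_n=m$, $A_n=A$, and $\delta_{0,n}=\delta_0$.

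We denote the average over a period by $\av{\cdot}$ and the maximum norm by $\|\cdot\|$. The letters $c$ and $C$ stand for positive constants that are independent of $n$, and $X\asymp Y$ means $cY\le X\le CY$.

Consider a solution with period $T=2\pi/\omega$. Averaging Eq.~\eqref{eq:model} shows that the \emph{mean force} $\bar F=\av{F_n}$ is the same at all contacts. If $\bar F=0$, all forces vanish and the solution is static, which is the argument of \cite{JKC}. We thus take $\bar F>0$ and define
\begin{equation*}
d_n=(\bar F/A_n)^q\,,\qquad K_n=p\bar F/d_n\,.
\end{equation*}
From now on, $K_n$ has this meaning. It is the stiffness of the $n$th contact under the load $\bar F$.

Set $\tau=\omega t$ and $x_n(t)=d_nz_n(\tau)$, so that $\av{[z_n]_+^p}=1$. Let $M_n$ be the primitive of $[z_n]_+^p-1$ with zero mean. It measures the excess impulse that the contact has transmitted. The velocities have zero mean, so integrating Eq.~\eqref{eq:model} gives
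\begin{equation}\label{eq:velocity}
m_n\omega\,\dot u_n=\bar F\,(M_n-M_{n+1})\,.
\end{equation}
Because $\dot x_n=\dot u_{n-1}-\dot u_n$, we obtain
\begin{equation}\label{eq:system}
M_n'=[z_n]_+^p-1\,,\qquad -p\omega^2z_n'=K_n(\cL M)_n\,,\qquad
(\cL M)_n=\frac{M_n-M_{n-1}}{m_{n-1}}+\frac{M_n-M_{n+1}}{m_n}\,.
\end{equation}
Conversely, a $2\pi$-periodic solution of Eq.~\eqref{eq:system} with $\av{M_n}=0$ yields a $T$-periodic solution of Eq.~\eqref{eq:model} with mean force $\bar F$. One integrates Eq.~\eqref{eq:velocity} and chooses the constants so that $x_n(0)=d_nz_n(0)$.

Every such solution is bounded uniformly in $n$. Indeed, $\|M_n\|\le\int_0^{2\pi}|M_n'|\le4\pi$, so $\|z_n'\|\le C$. Each $z_n$ takes the value $1$, so $\|z_n\|\le C$.

\section{Linear Regime and the Largest Frequency}\label{sec:linear}

Small force perturbations $\xi_n$ of the equilibrium with load $\bar F$ obey $\ddot\xi_n=-K_n(\cL\xi)_n$. The top of the linear spectrum is therefore given by
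\begin{equation}\label{eq:rayleigh}
\omega_{\max}^2=\sup_{\xi}\frac{\sum_n(\xi_n-\xi_{n+1})^2/m_n}{\sum_n\xi_n^2/K_n}\,,
\end{equation}
where $\xi$ ranges over nonzero real sequences with finite support. In a monomer chain, $K_n=K$, the spectrum is the band $[0,\omega_0]$, and $\omega_{\max}$ is the cutoff $\omega_0=2\sqrt{K/m}$. Light impurities can create defect modes above the band. For example, replacing one mass $m$ by $\varepsilon m$, with $0<\varepsilon<1$, gives the classical value $\omega_{\max}^2=\omega_0^2/[\varepsilon(2-\varepsilon)]$. We always evaluate $\omega_0$ and $\omega_{\max}$ at the mean force of the solution under consideration.

\section{Bright Breathers}\label{sec:bright}

\subsection{A Sharp Frequency Threshold}

In a chain with static load $F_0>0$, a \emph{bright breather} is a nonstatic periodic solution with $\|u_n-u_{n-1}\|\to0$ as $n\to\pm\infty$. Its mean force is necessarily $F_0$. Our first result requires no localization, symmetry, or smallness.

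\begin{theorem}\label{th:threshold}
Let $\bar F>0$ and $\omega>0$. Equation~\eqref{eq:model} has a nonstatic solution with period $2\pi/\omega$ and mean force $\bar F$ if and only if $\omega<\omega_{\max}$. In that case, there is one whose minimal period is $2\pi/\omega$.

In particular, a precompressed monomer chain has no bright breather, of any amplitude, with $\omega\ge\omega_0$.
\end{theorem}

We prove nonexistence in Sec.~\ref{sec:non} and existence in Sec.~\ref{sec:order}.

\subsection{Nonexistence Results}\label{sec:non}

The Hertz law stiffens under compression and softens under extension. The following inequality shows that the softening prevails when the mean force is fixed.

\begin{lemma}\label{lem:wirtinger}
Let $z$ be continuous and $2\pi$-periodic with $\av{[z]_+^p}=1$. Let $f=[z]_+^p-1$, and let $M$ be the primitive of $f$ with zero mean. Then
\begin{equation}\label{eq:wirtinger}
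p\av{zf}\ge\av{M^2}+c\av{f^4}\,,
\end{equation}
where $c>0$ depends only on $p$ and an upper bound for $z$.
\end{lemma}

\begin{proof}
We have $\av{zf}=\av{(z-1)f}$. Also, $(z-1)f\ge([z]_+-1)f$, because $f=-1$ where $z<0$. Let $\sigma=(1-q)/2$. Using $[z]_+=(1+f)^q$, we find
\begin{equation*}
p([z]_+-1)f=f^2\int_0^1(1+sf)^{q-1}\,ds\ \ge\ \frac{f^2}{(1+f/2)^{1-q}}\ \ge\ \frac{f^2}{1+\sigma f}+cf^4\,.
\end{equation*}
The first inequality is Jensen's. The second holds because $1+\sigma f$ is the tangent at $f=0$ of $(1+f/2)^{1-q}$, which is uniformly concave on bounded subintervals of $[-1,\infty)$.

Now introduce the time $s=\tau+\sigma M(\tau)$. It satisfies $ds/d\tau=1+\sigma f>0$ and increases by $2\pi$ over a period. The integrals of $MM'$ and $M^2M'$ over a period vanish, so $\int M\,ds=0$ and $\int M^2\,ds=\int M^2\,d\tau$. Wirtinger's inequality in the variable $s$ gives
\begin{equation*}
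\int M^2\,d\tau\le\int\Big(\frac{dM}{ds}\Big)^2ds=\int\frac{f^2}{1+\sigma f}\,d\tau\,.\qedhere
\end{equation*}
\end{proof}

With $\sigma=1$, this change of variable underlies the equality of a transport distance and a negative Sobolev norm on the circle \cite{Graham}. Related inequalities between entropies and negative Sobolev norms are used to locate phase transitions in mean-field models \cite{MunRosenzweig}.

Take a periodic solution of Eq.~\eqref{eq:system}, and write $f_n=M_n'$. Multiplying the second equation by $M_n$ and averaging gives
\begin{equation}\label{eq:virial}
K_n\av{M_n(\cL M)_n}=p\omega^2\av{z_nf_n}\ge\omega^2\big(\av{M_n^2}+c\av{f_n^4}\big)\,.
\end{equation}
With the weights $\phi_n=[1-|n|/L]_+$, summation by parts yields
\begin{equation*}
\sum_n\phi_n^2M_n(\cL M)_n=\sum_n\frac{(\phi_nM_n-\phi_{n+1}M_{n+1})^2-(\phi_n-\phi_{n+1})^2M_nM_{n+1}}{m_n}\,.
\end{equation*}
By Eq.~\eqref{eq:rayleigh} and the uniform bound on $M_n$, the right-hand side is at most $\omega_{\max}^2\sum_n\phi_n^2M_n^2/K_n+C/L$. If $\omega\ge\omega_{\max}$, Eq.~\eqref{eq:virial} then implies that
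\begin{equation*}
\sum_n\phi_n^2\av{f_n^4}/K_n\le C/L\,.
\end{equation*}
Letting $L\to\infty$ shows that every $f_n$, and hence every $M_n$, vanishes. The solution is static by Eq.~\eqref{eq:velocity}. This proves the ``only if'' part of Theorem~\ref{th:threshold}.

\subsection{An Order-Preserving Fixed-Point Problem}\label{sec:order}

We now seek solutions that are even in time, and we shift the phase of the $n$th contact by $n\pi$. Define the reflection $(RM)(\tau)=M(\pi-\tau)$. For $V\in C[0,\pi]$, let $z=z[V]$ be the unique function with $pz'=-V$ and $\int_0^\pi[z]_+^p=\pi$, and set
\begin{equation*}
\cN(V)(\tau)=\int_0^\tau\big([z(s)]_+^p-1\big)\,ds\,.
\end{equation*}
This function vanishes at $0$ and $\pi$. Consider the problem $M=\cT M$, where
\begin{equation}\label{eq:fixed}
(\cT M)_n=\cN(V_n)\,,\qquad V_n=\frac{K_n}{\omega^2}\left(\frac{M_n+RM_{n-1}}{m_{n-1}}+\frac{M_n+RM_{n+1}}{m_n}\right)\,.
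\end{equation}
Given a solution, extend $M_n$ to an odd $2\pi$-periodic function and $z_n=z[V_n]$ to an even one. Because $M_n(\tau\pm\pi)=-(RM_n)(\tau)$, the functions $M_n(\tau+n\pi)$ and $z_n(\tau+n\pi)$ solve Eq.~\eqref{eq:system}. The overlaps are
\begin{equation}\label{eq:overlap}
x_n(t)=d_nz_n(\omega t+n\pi)\,.
\end{equation}
The advantage of this formulation is a comparison principle, which is analogous to the comparison of cumulative masses in aggregation--diffusion equations \cite{KimYao}.

\begin{lemma}\label{lem:N}
The map $\cN:C[0,\pi]\to C^1[0,\pi]$ is continuously differentiable and has the following properties.
\begin{enumerate}
\item[(a)] It maps bounded sets to bounded sets, $\|\cN(V)\|\le\pi$, and $\cN(-RV)=-R\cN(V)$. Moreover, $\cN(V)=0$ if and only if $V=0$.
\item[(b)] If $V\ge\tilde V$, then $\cN(V)\ge\cN(\tilde V)$.
\item[(c)] Let $G$ be the inverse of $-d^2/d\tau^2$ with Dirichlet conditions, and let $0<\gamma<1$. If $V\ge\tilde V$ and both are sufficiently small, then $\cN(V)-\cN(\tilde V)\ge\gamma\,G(V-\tilde V)$.
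\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition, because $z[V]$ takes the value $1$, $z[-RV]=Rz[V]$, and $-\tau\le\cN(V)\le\pi-\tau$.

Let $k=[z]_+^{p-1}$ and $\kappa(\tau)=\int_0^\tau k$. Since $\kappa(\pi)>0$, the implicit function theorem shows that $z[V]$, and hence $\cN(V)$, is continuously differentiable in $V$. The derivative $\nu=\cN'(V)\psi$ satisfies
\begin{equation}\label{eq:nu}
\nu'=k\Big(\mathrm{const}-\int_0^\tau\psi\Big)\,,\qquad\nu(0)=\nu(\pi)=0\,.
\end{equation}
Therefore,
\begin{equation}\label{eq:kernel}
\nu(\tau)=\int_0^\pi\frac{\kappa(\min\{\tau,s\})\,[\kappa(\pi)-\kappa(\max\{\tau,s\})]}{\kappa(\pi)}\,\psi(s)\,ds\,.
\end{equation}
This kernel is nonnegative, and it is at least $(\min k)^2/\max k$ times the kernel of $G$. We have $k\to1$ uniformly as $V\to0$. Integrating along the segment from $\tilde V$ to $V$ gives (b) and (c).
\end{proof}

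We can now complete the proof of Theorem~\ref{th:threshold}. Let $\omega<\omega_{\max}$. Replace $\xi_n$ by $(-1)^n\xi_n$ in Eq.~\eqref{eq:rayleigh}, and maximize over sequences supported in a large finite interval. The maximum is $\Omega^2>\omega^2$. Taking absolute values does not decrease the new quotient, so there is a maximizer $\xi\ge0$. It satisfies
\begin{equation*}
K_n\left(\frac{\xi_n+\xi_{n-1}}{m_{n-1}}+\frac{\xi_n+\xi_{n+1}}{m_n}\right)\ge\Omega^2\xi_n\qquad\text{for all } n\,,
\end{equation*}
with equality in the interval.

Set $M_n^{(0)}=\varepsilon\xi_n\sin\tau$. Both $R$ and $G$ fix $\sin\tau$, so Lemma~\ref{lem:N}(c) with $\gamma=\omega^2/\Omega^2$ gives $\cT M^{(0)}\ge M^{(0)}$ for small $\varepsilon>0$. By (b), the iterates of $M^{(0)}$ under $\cT$ increase. By (a), they are bounded and equicontinuous. They thus converge, uniformly for each $n$, to a fixed point $M\ge M^{(0)}$. Because $V_n\ge0$, every $z_n$ is nonincreasing on $[0,\pi]$. At least one is nonconstant, so the minimal period is $2\pi/\omega$. \qed

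\subsection{Breathers in Chains with Impurities}

Theocharis et al.\ \cite{Theocharis} computed breathers whose frequencies descend from a linear defect frequency to the cutoff. We now show that this whole range occurs and that no higher frequency does.

\begin{theorem}\label{th:impurity}
Consider a chain with static load $F_0>0$ that agrees, outside a finite set, with a monomer chain with cutoff $\omega_0$. Let $\omega\ge\omega_0$. A bright breather with frequency $\omega$ exists if and only if $\omega<\omega_{\max}$. For large $|n|$, every such breather satisfies
\begin{equation*}
\|u_n-u_{n-1}\|\le\begin{cases}C\lambda^{|n|}\,,&\omega>\omega_0\,,\\ C/|n|\,,&\omega=\omega_0\,,\end{cases}
\end{equation*}
where $\lambda\in(0,1)$ is the linear decay factor, defined by $\lambda+\lambda^{-1}+2=4\omega^2/\omega_0^2$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:threshold}, it suffices to prove the bounds for every periodic solution with $\bar F=F_0$ and $\omega\ge\omega_0$. We treat $n\to+\infty$, as the other end is identical. Let $X_n=\av{M_n^2}^{1/2}$. We apply the Cauchy--Schwarz inequality in Eq.~\eqref{eq:virial} and use $\av{f_n^4}\ge\av{f_n^2}^2\ge X_n^4$. This gives
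\begin{equation}\label{eq:convex}
X_{n+1}-2X_n+X_{n-1}\ge4\big(\omega^2/\omega_0^2-1\big)X_n+4cX_n^3
\end{equation}
for all $n$ beyond some $n_0\ge1$. A bounded convex sequence converges, so Eq.~\eqref{eq:convex} forces $X_n\to0$.

Let $Y_n=C\lambda^n$ if $\omega>\omega_0$ and $Y_n=C/n$ if $\omega=\omega_0$. For large $C$, this sequence satisfies the reverse of Eq.~\eqref{eq:convex} for $n>n_0$, and $Y_{n_0}\ge X_{n_0}$. The right-hand side of Eq.~\eqref{eq:convex} is strictly increasing in $X_n$, so $X_n-Y_n$ cannot attain a positive maximum on $n\ge n_0$. Hence $X_n\le Y_n$.

Finally, $d_n=\delta_{0,n}$, so $u_{n-1}-u_n=d_n(z_n-1)$. By Eq.~\eqref{eq:system},
\begin{equation*}
\|z_n-1\|\le\int_0^{2\pi}|z_n'|\le C(X_{n-1}+X_n+X_{n+1})\,.\qedhere
\end{equation*}
\end{proof}

\section{Dark Breathers}\label{sec:dark}

\subsection{Standing Waves and Their Dark Breathers}

We now consider a monomer chain. It can be precompressed ($\delta_0>0$), uncompressed ($\delta_0=0$, the ``sonic vacuum'' \cite{Nester}), or have gaps ($\delta_0<0$). The background of a dark breather is the out-of-phase standing wave $u_n^*=(-1)^{n+1}U(t)/2$, with overlaps $x_n^*=\delta_0+(-1)^nU(t)$, where
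\begin{equation}\label{eq:U}
m\ddot U=2A\big([\delta_0-U]_+^p-[\delta_0+U]_+^p\big)\,,\qquad U(0)=a\,,\quad\dot U(0)=0\,.
\end{equation}
The amplitude $a$ is any number greater than $\max\{0,-\delta_0\}$, which ensures that the particles move. The solution has a minimal period $T=2\pi/\omega$, decreases on $[0,T/2]$, and satisfies $U(t+T/2)=-U(t)$. A dark breather connects this wave to its shift by half a period. We name the two symmetry types according to the strain variables, as in \cite{SanchezRey,dark}.

\begin{theorem}\label{th:dark}
Let $p>1$, $\delta_0\in\mathbb R$, and $a>\max\{0,-\delta_0\}$. The monomer chain has two solutions that are even in time, have the period and the mean force of the standing wave, and satisfy
\begin{equation*}
x_{-n}(t)=x_n(t+T/2)\quad\text{(site-centered)}\,,\qquad x_{1-n}(t)=x_n(t)\quad\text{(bond-centered)}\,,
\end{equation*}
respectively. For each of them, the envelope $\frac12(-1)^n[x_n(0)-x_n(T/2)]$ is nondecreasing in $n$ and tends to $\pm a$ as $n\to\pm\infty$. For all large positive $n$, the deviation $E_n=\|x_n-x_n^*\|$ satisfies
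\begin{equation}\label{eq:tails}
\begin{cases}
e^{-Cn}\le E_n\le e^{-cn}\,,&\delta_0>0\,,\\[2pt]
e^{-C(p+2)^n}\le E_n\le e^{-c(p+2)^n}\,,&\delta_0=0\,,\\[2pt]
E_n=0\,,&\delta_0<0\,.
\end{cases}
\end{equation}
\end{theorem}

By symmetry, $x_n(t)$ approaches $x_n^*(t+T/2)$ at the same rate as $n\to-\infty$. The deviations are summable, so the displacements are bounded. The next result identifies the frequencies that occur.

\begin{theorem}\label{th:freq}
For the standing waves, the ratio $\omega/\omega_0$ depends only on $p$ and $\beta=\delta_0/a$. As a function of $\beta$, it is an increasing bijection from $(-1,\infty)$ onto $(0,1)$. Its value at $\beta=0$ is
\begin{equation}\label{eq:sonic}
\frac{\pi}{2}\sqrt{1+q}\;\mathcal B^{-(1+q)/2}\,,\qquad\mathcal B=\frac{\Gamma\big(\frac1{p+1}\big)\Gamma\big(\frac12\big)}{\Gamma\big(\frac1{p+1}+\frac12\big)}\,,
\end{equation}
which is about $0.685$ for $p=3/2$.
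\end{theorem}

Scaling $\delta_0$ and $a$ by a common factor produces any prescribed mean force. Theorems~\ref{th:threshold}, \ref{th:dark}, and~\ref{th:freq} therefore show that \emph{at a given mean force, dark breathers with frequency $\omega$ exist if and only if $0<\omega<\omega_0$}. Here the mean overlap $\delta_0$ of the background is determined by $\bar F$ and $\omega$. No frequency has to be removed because of resonances between harmonics and the linear spectrum.

The computations in \cite{dark} fix $\delta_0>0$ rather than $\bar F$. They show a fold in frequency and an upper branch that crosses the cutoff of the static chain. Theorem~\ref{th:dark} covers the backgrounds on both branches. The crossing is consistent with Theorem~\ref{th:threshold}, because the vibration raises the mean force above the static load.

\subsection{Nondegeneracy of the Background}

With $\Lambda=\omega_0^2/\omega^2$, Eq.~\eqref{eq:fixed} becomes
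\begin{equation}\label{eq:mono}
M_n=\cN(V_n)\,,\qquad V_n=\frac\Lambda4\big(2M_n+RM_{n-1}+RM_{n+1}\big)\,.
\end{equation}
We call a function $P\ne0$ a \emph{uniform state} if
\begin{equation}\label{eq:uniform}
P=\cN(W)\,,\qquad W=\frac\Lambda2(P+RP)\ge0\,,
\end{equation}
and we write $Z=z[W]$ and $\rho=[Z]_+^p$. Each standing wave gives a uniform state through $x_0^*(t)=d\,Z(\omega t)$, where $d=(\bar F/A)^q$.

For any uniform state, $Z$ is nonincreasing, so $P$ is concave and $P\asymp\sin\tau$. Hence $W>0$ on $(0,\pi)$, and $Z$ is strictly decreasing. Because $RW=W$, we have $Z+RZ=2b$, where $b=Z(\pi/2)$ is also the mean of $Z$. Averaging the inequality $[Z]_+^p\ge1+p(Z-1)$, which is strict where $Z\ne1$, gives $b<1$. Consequently,
\begin{equation}\label{eq:product}
\rho\,R\rho\le[b]_+^{2p}<1\,.
\end{equation}

The linearization of Eq.~\eqref{eq:uniform} is governed by the positive operator $\cA\psi=\frac\Lambda2\cN'(W)(\psi+R\psi)$. An explicit weight shows that it is a contraction at every amplitude.

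\begin{lemma}\label{lem:contract}
Let $\theta=(1-q)/4$ and $\mu=P\,(1-\theta+\theta\rho)$. There is $r<1$ such that $\cA\mu\le r\mu$.
\end{lemma}

\begin{proof}
Let $(0,\tau_c)$ be the subinterval of $(0,\pi)$ on which $Z>0$. There we have $k=\rho^{1-q}$ and
\begin{equation*}
P'=\rho-1\,,\qquad\rho'=-kW\,,\qquad W'=\frac\Lambda2(\rho-R\rho)\,.
\end{equation*}
Thus $\mu'/k=\Psi(\rho)-\theta PW$, where $\Psi(\rho)=(\rho-1)(1-\theta+\theta\rho)\rho^{q-1}$. Differentiating again gives
\begin{align*}
-\Big(\frac{\mu'}k\Big)'-\frac\Lambda2(\mu+R\mu)
={}&W\big[\rho^{1-q}\Psi'(\rho)-1\big]\\
&+\theta\Big\{(\rho-1)W+PW'-\frac\Lambda2\big[P(\rho-1)+(RP)(R\rho-1)\big]\Big\}\,.
\end{align*}
Substituting the formulas for $W$ and $W'$ shows that the expression in braces equals $W(\rho-R\rho)$. Our choice of $\theta$ gives
\begin{equation*}
\rho^{1-q}\Psi'(\rho)-1=\theta\big[(q+1)\rho-(2q+4)+(q+3)/\rho\big]\,.
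\end{equation*}
We thereby obtain the identity
\begin{equation}\label{eq:identity}
-\Big(\frac{\mu'}k\Big)'-\frac\Lambda2(\mu+R\mu)=\theta W\,\frac{(q+2)(\rho-1)^2+1-\rho\,R\rho}{\rho}\,.
\end{equation}
By Eq.~\eqref{eq:product}, the right-hand side is at least $cW$. Since $\frac\Lambda2(\mu+R\mu)\le CW$, it is at least $\eta\frac\Lambda2(\mu+R\mu)$ for some $\eta>0$.

Let $\nu=\cA\mu$ and $\chi=\mu-(1+\eta)\nu$. By Eq.~\eqref{eq:nu}, $-(\nu'/k)'=\frac\Lambda2(\mu+R\mu)$ on $(0,\tau_c)$, and $\nu=0$ on $[\tau_c,\pi]$. Therefore, $\chi'/k$ is nonincreasing on $(0,\tau_c)$, so the minimum of $\chi$ on $[0,\tau_c]$ occurs at an endpoint. We have $\chi(0)=0$, and $\chi=\mu\ge0$ on $[\tau_c,\pi]$. Hence $\chi\ge0$, and we take $r=1/(1+\eta)$.
\end{proof}

Let $\mathcal Y$ be the Banach space of continuous functions on $[0,\pi]$ with finite norm $\|\psi\|_\mu=\sup_{(0,\pi)}|\psi|/\mu$. Because $\mu\asymp\sin\tau$, the $C^1$ functions that vanish at $0$ and $\pi$ embed continuously in $\mathcal Y$. By Lemma~\ref{lem:contract} and positivity, $\cA$ has norm at most $r$ on $\mathcal Y$.

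\subsection{Frequency of the Background}

We now prove Theorem~\ref{th:freq}. For $\beta>-1$, let $y$ solve the normalized form of Eq.~\eqref{eq:U},
\begin{equation*}
y''=[\beta-y]_+^p-[\beta+y]_+^p\,,\qquad y(0)=1\,,\quad y'(0)=0\,,
\end{equation*}
and let $t_\beta$ be its first positive zero. This zero is simple, so it depends continuously on $\beta$.

A uniform state satisfies $-pZ''=\frac\Lambda2([Z]_+^p-[2b-Z]_+^p)$ and $Z'(0)=0$, and it first reaches $b$ at $\tau=\pi/2$. With $\beta=b/(Z(0)-b)$, which exceeds $-1$ because $Z(0)>0$, it follows that
\begin{equation}\label{eq:param}
Z(\tau)=\alpha\Big[\beta+y\Big(\frac{2t_\beta\tau}\pi\Big)\Big]\,,\qquad
\alpha^{-p}=\frac1{2t_\beta}\int_0^{2t_\beta}[\beta+y]_+^p\,,\qquad
\Lambda=2p\Big(\frac{2t_\beta}\pi\Big)^2\alpha^{1-p}\,.
\end{equation}
Every $\beta>-1$ occurs, because a standing wave has $\beta=\delta_0/a$. Thus $\beta\mapsto(\Lambda(\beta),P_\beta)$ is a one-to-one parametrization of all uniform states, and it is continuous with $P_\beta\in C^1[0,\pi]$.

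The operator $I-\cA$ is invertible on $\mathcal Y$. By the implicit function theorem, near any uniform state there is at most one uniform state for each value of $\Lambda$. Hence the continuous function $\Lambda(\beta)$ is locally injective, and so it is strictly monotone.

As $\beta\to\infty$, the equation for $y$ is $y''=-2p\beta^{p-1}y\,[1+O(\beta^{-2})]$. Therefore, $2p\beta^{p-1}(2t_\beta/\pi)^2\to1$ and $\alpha\beta\to1$, so $\Lambda\to1$.

For $\beta\le0$, at most one of the two forces acts at a time. The speed $v=|y'(t_\beta)|$ then satisfies $v^2=2(1+\beta)^{p+1}/(p+1)$ and $v=\int_0^{2t_\beta}[\beta+y]_+^p$. Equation~\eqref{eq:param} becomes
\begin{equation*}
\Lambda=\frac{2p}{\pi^2}(2t_\beta)^{1+q}v^{1-q}\,.
\end{equation*}
Since $t_\beta\ge1/v$, we have $\Lambda\to\infty$ as $\beta\to-1$. At $\beta=0$, we have $2t_0=(2/v)\int_0^1(1-y^{p+1})^{-1/2}dy=\mathcal Bv$, which gives Eq.~\eqref{eq:sonic}. \qed

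In particular, there is exactly one uniform state for each $\Lambda>1$.

\subsection{Construction of the Dark Breathers}

Fix a standing wave, and let $\Lambda>1$ and $P$ be its parameter and its uniform state. We work with monotone, antisymmetric profiles on finite intervals, as Herrmann \cite{Herrmann} did in his variational treatment of discrete NLS equations. Here each entry of the profile is a function of time, and the order is that of Lemma~\ref{lem:N}.

Let $j=0$ for the site-centered solution and $j=1$ for the bond-centered one. For an integer $L\ge2$, let $\mathcal C_L$ be the set of sequences of continuous functions on $[0,\pi]$, vanishing at the endpoints, such that
\begin{equation}\label{eq:class}
M_n\le M_{n+1}\,,\qquad M_{j-n}=-RM_n\,,\qquad M_n=P\ \text{ for }n\ge L\,.
\end{equation}
Its elements satisfy $-RP\le M_n\le P$, and it is closed, bounded, and convex. It is nonempty, as one can take $M_n=P$ for $n\ge1$ and, if $j=0$, $M_0=0$.

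Define a map on $\mathcal C_L$ by replacing $M_n$ with $(\cT M)_n$ for $j-L<n<L$. The map $\cT$ preserves order, commutes with lattice shifts and with the symmetry in Eq.~\eqref{eq:class}, and fixes the constant sequences $P$ and $-RP$. Our map therefore preserves $\mathcal C_L$. It is continuous and compact by Lemma~\ref{lem:N}, so Schauder's theorem gives a fixed point $M^L$. The functions $M_n^L$ are uniformly bounded in $C^1$. Along a subsequence, they converge for each $n$ to a monotone, symmetric solution $M$ of Eq.~\eqref{eq:mono}.

We claim that $M\ne0$. Suppose otherwise, and choose $\gamma<1$ and an integer $\ell\ge2$ with $\gamma\Lambda\cos^2(\pi/2\ell)>1$. For large $L$ in the subsequence, $V_1^L,\dots,V_\ell^L$ are small enough for Lemma~\ref{lem:N}(c). Because $G$ and $R$ are symmetric and fix $\sin\tau$, the numbers $e_n=\int_0^\pi(M_{n+1}^L-M_n^L)\sin\tau\,d\tau\ge0$ satisfy
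\begin{equation}\label{eq:increments}
e_n\ge\frac{\gamma\Lambda}4(2e_n+e_{n-1}+e_{n+1})\,,\qquad1\le n\le\ell-1\,.
\end{equation}
Multiplying by $\sin(\pi n/\ell)$ and summing gives
\begin{equation*}
\sum_{n=1}^{\ell-1}e_n\sin\frac{\pi n}\ell\ \ge\ \gamma\Lambda\cos^2\!\Big(\frac\pi{2\ell}\Big)\sum_{n=1}^{\ell-1}e_n\sin\frac{\pi n}\ell\,.
\end{equation*}
Hence $e_1=0$, and then $e_0=0$ by Eq.~\eqref{eq:increments}. Thus $M_0^L=M_1^L=M_2^L$. For either value of $j$, the symmetry now gives $RM_0^L=-M_0^L$, so $V_1^L=0$ and $M_0^L=M_1^L=0$. If $M_{n-1}^L=M_n^L=0$ with $1\le n<L$, then Lemma~\ref{lem:N}(a) gives $V_n^L=0$ and hence $M_{n+1}^L=0$. We reach $P=M_L^L=0$, which is a contradiction.

By monotonicity and equicontinuity, $M_n$ converges uniformly as $n\to+\infty$. Its limit satisfies $M_\infty=\cN\big(\frac\Lambda2(M_\infty+RM_\infty)\big)$ and $-RM_\infty\le M_n\le M_\infty$. Therefore, $M_\infty+RM_\infty\ge0$ and $M_\infty\ne0$. The limit is a uniform state, so it equals $P$.

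Equation~\eqref{eq:overlap} now gives the dark breather. Its symmetry follows from $z_{j-n}=Rz_n$. Its envelope is $\frac12qd\int_0^\pi V_n$, which is nondecreasing in $n$ and has the limits $\pm a$. This proves Theorem~\ref{th:dark}, except for Eq.~\eqref{eq:tails}.

\subsection{Tails with Precompression}\label{sec:tails}

Let $D_n=P-M_n$ and $\rho_n=[z_n]_+^p$. The functions $D_n$ are nonnegative, are nonincreasing in $n$, and tend to $0$. We have
\begin{equation}\label{eq:diff}
0\le W-V_n=\frac\Lambda4\big(2D_n+RD_{n-1}+RD_{n+1}\big)\le\frac\Lambda2\big(D_{n-1}+RD_{n-1}\big)\,.
\end{equation}
In particular, $Z-z_n$ is nonincreasing. It vanishes somewhere, because $\rho$ and $\rho_n$ have the same positive integral. Since $E_n=d\,\|z_n-Z\|$, it follows that
\begin{equation}\label{eq:compare}
c\|D_n\|\le E_n\le C\|D_{n-1}\|\,.
\end{equation}
Note that $b=\delta_0/d$ has the sign of $\delta_0$.

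\begin{lemma}\label{lem:positive}
If $b\ge0$, then $D_n(\pi/2)>0$ for all $n$.
\end{lemma}

\begin{proof}
Suppose that $D_n(\pi/2)=0$. Then $\rho_n$ and $\rho$ have equal integrals over each half of $[0,\pi]$. If $z_n(\pi/2)>b$, then $\rho_n\ge\rho$ on $[\pi/2,\pi]$, with strict inequality at $\pi/2$, which is impossible. Hence $z_n\le Z$ on $[0,\pi/2]$. Since $Z>0$ on $[0,\pi/2)$, equality of the integrals gives $z_n=Z$ there. Thus $V_n(\pi/2)=W(\pi/2)$, and Eq.~\eqref{eq:diff} yields $D_{n-1}(\pi/2)=0$. Repeating this step contradicts the limit $D_n(\pi/2)\to2P(\pi/2)>0$ as $n\to-\infty$.
\end{proof}

Let $\delta_0>0$. We expand $D_n=\cN(W)-\cN(V_n)$ about $W$. By Eq.~\eqref{eq:diff}, the linear term lies between $0$ and $\cA D_{n-1}$, and the remainder is $o(\|D_{n-1}\|_\mu)$ in $\mathcal Y$. Lemma~\ref{lem:contract} gives
\begin{equation*}
\|D_n\|_\mu\le(r+o(1))\,\|D_{n-1}\|_\mu\,.
\end{equation*}

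For the lower bound, note that $\tau_c>\pi/2$. Choose a closed interval $I\subset(0,\tau_c)$ centered at $\pi/2$. For all $V$ near $W$, the kernel in Eq.~\eqref{eq:kernel} is bounded below on $I\times I$ by a positive constant. Equation~\eqref{eq:diff} then gives $\int_ID_n\ge c\int_ID_{n-1}$ for large $n$. These integrals are positive by Lemma~\ref{lem:positive}. Together with Eq.~\eqref{eq:compare}, the two estimates prove the first line of Eq.~\eqref{eq:tails}.

\subsection{Tails without Precompression}

Let $\delta_0\le0$. Then $\rho=0$ and $P=\pi-\tau$ on $[\pi/2,\pi]$, so adjacent contacts of the background are never loaded at the same time. A disturbance passes between them only if one stays closed for too long. We measure this by $\zeta_n=[z_n(\pi/2)]_+$, which tends to $0$.

For large $n$, we have $-z_n'\asymp1$ in a fixed neighborhood of $\pi/2$, and $z_n<0$ on the rest of $[\pi/2,\pi]$. On $[\pi/2,\pi]$, the function $D_n(\tau)=\int_\tau^\pi\rho_n$ therefore vanishes beyond $\pi/2+C\zeta_n$ and satisfies
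\begin{equation}\label{eq:late}
0\le D_n\le C\zeta_n^{p+1}\,,\qquad\int_{\pi/2}^\pi D_n\asymp\zeta_n^{p+2}\,.
\end{equation}

On $[0,\pi/2]$, we set $J_n=M_n+\tau$ and use $RP=\tau$ to write Eq.~\eqref{eq:mono} as
\begin{equation}\label{eq:ode}
pz_n'=-\frac\Lambda2J_n+g_n\,,\qquad J_n'=\rho_n\,,\qquad J_n(0)=0\,,\qquad g_n=\frac\Lambda4R(D_{n-1}+D_{n+1})\,.
\end{equation}
The background $Z$, with $J=P+\tau$, solves the same system without $g_n$, and $J(\pi/2)=\pi$. Because $0\le D_{n+1}\le D_{n-1}$, the forcing $g_n\ge0$ is supported in $[\pi/2-C\zeta_{n-1},\pi/2]$, and
\begin{equation*}
S_n=\int_0^{\pi/2}g_n\asymp\zeta_{n-1}^{p+2}\,.
\end{equation*}

The quantity $\frac\Lambda4J_n^2+\frac p{p+1}[z_n]_+^{p+1}$ has derivative $g_n\rho_n$. Integrating over $[0,\pi/2]$ and subtracting the same identity for the background gives
\begin{equation*}
\frac p{p+1}\big(z_n(0)^{p+1}-Z(0)^{p+1}\big)=\frac\Lambda4\big[(\pi-D_n(\pi/2))^2-\pi^2\big]+\frac p{p+1}\zeta_n^{p+1}-\int_0^{\pi/2}g_n\rho_n\,.
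\end{equation*}
We have $Z(0)>0$, and $\rho_n=o(1)$ on the support of $g_n$. Hence
\begin{equation}\label{eq:initial}
|z_n(0)-Z(0)|\le C\zeta_n^{p+1}+o(1)S_n\,.
\end{equation}
Since $J-J_n=D_n$, Gronwall's inequality for Eq.~\eqref{eq:ode} yields
\begin{equation}\label{eq:gronwall}
|z_n(\tau)-Z(\tau)|+D_n(\tau)\le C\Big(|z_n(0)-Z(0)|+\int_0^\tau g_n\Big)\,,\qquad0\le\tau\le\pi/2\,.
\end{equation}

If $\delta_0<0$, then $z_n(\pi/2)\to b<0$, so $\zeta_n=0$ for large $n$. Equations~\eqref{eq:late}--\eqref{eq:gronwall} give $D_n=0$ for large $n$. By Eq.~\eqref{eq:compare}, this proves the third line of Eq.~\eqref{eq:tails}.

If $\delta_0=0$, then Lemma~\ref{lem:positive} and Eq.~\eqref{eq:late} give $\zeta_n=z_n(\pi/2)>0$ for large $n$. Integrating the first equation in \eqref{eq:ode} and using $Z(\pi/2)=0$, we obtain
\begin{equation*}
\zeta_n=z_n(0)-Z(0)+\frac{q\Lambda}2\int_0^{\pi/2}D_n+qS_n=(q+o(1))S_n+O(\zeta_n^{p+1})\,.
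\end{equation*}
Here we used Eqs.~\eqref{eq:initial} and \eqref{eq:gronwall} and the bound $\int_0^{\pi/2}\!\int_0^\tau g_n\le C\zeta_{n-1}S_n$. Consequently,
\begin{equation*}
\zeta_n\asymp S_n\asymp\zeta_{n-1}^{p+2}\,.
\end{equation*}
Thus $\ln(1/\zeta_n)=(p+2)\ln(1/\zeta_{n-1})+O(1)$. Because $\zeta_n\to0$, it follows that $\ln(1/\zeta_n)\asymp(p+2)^n$. Equations~\eqref{eq:late}--\eqref{eq:gronwall} also give $\|D_n\|\le C\zeta_n$, so $d\,\zeta_n\le E_n\le C\zeta_{n-1}$. This proves the second line of Eq.~\eqref{eq:tails} and completes the proof of Theorem~\ref{th:dark}. \qed

Traveling solitary waves in the sonic vacuum also have doubly exponential tails, as English and Pego proved \cite{EnglishPego}. The bound derived for them in \cite[Sec.~5.2]{review} has the form $e^{-cp^n}$. The dark breather gains two powers because a contact that stays closed for an extra time of order $\zeta$ exerts a force of order $\zeta^p$, and this force is integrated twice to produce a displacement.

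\section{Conclusions and Outlook}\label{sec:end}

We have shown that, at a fixed mean force, the top of the linear spectrum is the exact frequency threshold for periodic motion of a granular chain. For a monomer chain, the conclusions suggested by the NLS approximation hold at all amplitudes: there are no bright breathers at or above the cutoff, and there are dark breathers of both symmetry types at every frequency below it. The dark breathers include ones in the sonic vacuum, where the static chain has no linear spectrum from which they could bifurcate.

Several questions remain open. Our nonexistence argument does not cover bright breathers with $\omega<\omega_0$. One expects resonance with linear waves to prevent them, but we have not proved this. We have proved uniqueness of the background, but not of the dark breather within each symmetry class. We have also not addressed dynamical stability. Lemma~\ref{lem:contract} concerns the fixed-point problem, and the computations in \cite{dark} show that some dark breathers have Floquet multipliers off the unit circle. Finally, the order structure of Sec.~\ref{sec:order} relies on time reversibility, so the damped, driven chains of the experiments in \cite{dark2} will need a different approach.

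\begin{thebibliography}{99}

\bibitem{Nester} V.~F. Nesterenko, \emph{Dynamics of Heterogeneous Materials} (Springer, New York, 2001).

\bibitem{review} C.~Chong, M.~A. Porter, P.~G. Kevrekidis, and C.~Daraio, Nonlinear coherent structures in granular crystals, \emph{J. Phys.: Condens. Matter} \textbf{29}, 413003 (2017); arXiv:1612.03977.

\bibitem{James01} G.~James, Existence of breathers on FPU lattices, \emph{C. R. Acad. Sci. Paris, S\'er. I} \textbf{332}, 581 (2001).

\bibitem{James03} G.~James, Centre manifold reduction for quasilinear discrete systems, \emph{J. Nonlinear Sci.} \textbf{13}, 27 (2003).

\bibitem{AKK} S.~Aubry, G.~Kopidakis, and V.~Kadelburg, Variational proof for hard discrete breathers in some classes of Hamiltonian dynamical systems, \emph{Discrete Contin. Dyn. Syst. B} \textbf{1}, 271 (2001).

\bibitem{SanchezRey} B.~S\'anchez-Rey, G.~James, J.~Cuevas, and J.~F.~R. Archilla, Bright and dark breathers in Fermi--Pasta--Ulam lattices, \emph{Phys. Rev. B} \textbf{70}, 014301 (2004).

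\bibitem{JKC} G.~James, P.~G. Kevrekidis, and J.~Cuevas, Breathers in oscillator chains with Hertzian interactions, \emph{Physica D} \textbf{251}, 39 (2013).

\bibitem{dark} C.~Chong, P.~G. Kevrekidis, G.~Theocharis, and C.~Daraio, Dark breathers in granular crystals, \emph{Phys. Rev. E} \textbf{87}, 042202 (2013).

\bibitem{dark2} C.~Chong, F.~Li, J.~Yang, M.~O. Williams, I.~G. Kevrekidis, P.~G. Kevrekidis, and C.~Daraio, Damped-driven granular chains: An ideal playground for dark breathers and multibreathers, \emph{Phys. Rev. E} \textbf{89}, 032924 (2014).

\bibitem{Theocharis} G.~Theocharis, M.~Kavousanakis, P.~G. Kevrekidis, C.~Daraio, M.~A. Porter, and I.~G. Kevrekidis, Localized breathing modes in granular crystals with defects, \emph{Phys. Rev. E} \textbf{80}, 066601 (2009).

\bibitem{Herrmann} M.~Herrmann, Heteroclinic standing waves in defocussing DNLS equations: Variational approach via energy minimization, arXiv:1002.1591 (2010).

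\bibitem{ArioliKoch} G.~Arioli and H.~Koch, Some breathers and multi-breathers for FPU-type chains, arXiv:1809.04311 (2018).

\bibitem{Graham} C.~Graham, Irregularity of distribution in Wasserstein distance, arXiv:1910.14181 (2019).

\bibitem{MunRosenzweig} K.~Mun and M.~Rosenzweig, Phase transitions in Doi--Onsager, noisy transformer, and other multimodal models, arXiv:2604.16288 (2026).

\bibitem{KimYao} I.~Kim and Y.~Yao, The Patlak--Keller--Segel model and its variations: Properties of solutions via maximum principle, \emph{SIAM J. Math. Anal.} \textbf{44}, 568 (2012).

\bibitem{EnglishPego} J.~M. English and R.~L. Pego, On the solitary wave pulse in a chain of beads, \emph{Proc. Amer. Math. Soc.} \textbf{133}, 1763 (2005).

\end{thebibliography}

\end{document}
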